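\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bze}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\dio}{\mathrm{dio}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of generic Cantor spectrum]
{A short proof of generic Cantor spectrum for multi-dimensional monotone quasiperiodic operators}
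\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kachkovskiy, Parnovski and Shterenberg recently proved that a quasiperiodic Schr\"odinger operator on $\Z^d$ with small hopping and a generic monotone sawtooth-type potential has Cantor spectrum, with every admissible gap open. We give a short proof of their theorem, valid in the uniform topology and in every $C^r$ topology. Apart from the localization theorem on which the original proof also rests, it uses two identities for a pair of eigenvectors and the Baire category theorem.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The setting and motivation}
For $f\colon[0,1)\to\R$, $\ep>0$ and $x\in\R$, consider the operator on $\ell^2(\Z^d)$ given by
\begin{equation}\label{eq_h}
(H_f(x)\psi)(\bn)=\ep\sum_{|\bm-\bn|=1}\psi(\bm)+f(\{x+\bn\cdot\omega\})\psi(\bn).
\end{equation}
Here $\{\cdot\}$ is the fractional part, $|\cdot|$ is the $\ell^1$ norm, and $\omega\in[0,1)^d$ is Diophantine:
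\begin{equation}\label{eq_dio}
\dist(\bn\cdot\omega,\Z)\ge C_\dio|\bn|^{-\tau_\dio},\qquad \bn\in\Z^d\setminus\{\bze\}.
\end{equation}
Let $\cM$ be the class of \emph{Lipschitz monotone} functions, that is, of those with
\begin{equation}\label{eq_mon}
f(y)-f(x)\ge y-x,\qquad 0\le x<y<1.
\end{equation}
Let $\cS\subset\cM$ consist of the \emph{sawtooth-type} functions, those that extend continuously to $[0,1]$. The integrated density of states is
$$
N(\lambda)=\int_0^1\ip{\one_{(-\infty,\lambda]}(H_f(x))e_\bze}{e_\bze}\,dx .
$$
We say that \emph{the gap with label $\bn\ne\bze$ is open} if $N$ equals $\{\bn\cdot\omega\}$ on a non-empty open interval.

For $d=1$, Cantor spectrum is known in many situations, among them the almost Mathieu operator \cite{AJ}; generic continuous sampling functions even have all gaps open \cite{ABD}. One-dimensional monotone potentials were treated in \cite{KPS2} for Diophantine frequencies and, under mild regularity assumptions, in \cite{JS} for all irrational frequencies. For $d\ge2$ examples are much rarer; see \cite{DFG} for a construction with separable potentials. The operators \eqref{eq_h} with $f\in\cM$ and small $\ep$ are localized in every dimension \cite{CSZ,KPS3}, and for $f\in\cS$ their spectra have infinitely many gaps \cite{KPS3}. Building on this, Kachkovskiy, Parnovski and Shterenberg \cite{KPS4} proved the theorem below, and our purpose is to give it a short proof.

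For $0\le r\le\infty$, the \emph{$C^r$ topology} on $\cM$ is the one in which the sets $(f+U)\cap\cM$, with $U$ a neighborhood of zero in $C^r[0,1]$, form a neighborhood base at $f$. The function $f$ itself need not be smooth. On $\cS$, the $C^0$ topology is that of uniform convergence.

\begin{thm}\label{th_main}
There is $\ep_0=\ep_0(d,C_\dio,\tau_\dio)>0$ with the following property. Let $\omega$ satisfy \eqref{eq_dio}, $0<\ep<\ep_0$, and $0\le r\le\infty$. Then the functions $f$ for which the gaps with all labels $\bn\neq\bze$ are open form a dense $G_\delta$ subset of $\cS$, and also of $\cM$, in the $C^r$ topology. For every such $f\in\cS$, the spectrum of $H_f(x)$ is a Cantor set independent of $x$, and it has no other bounded gaps.
\end{thm}

We also recover the more precise form \cite[Theorem 5.1]{KPS4}: an arbitrarily small smooth perturbation of $f\in\cM$ removes all zeros of all eigenvectors of $H_f(0)$. This is Theorem \ref{th_zeros}, in which the perturbation may even be taken entire.

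\subsection{The method and its relation to earlier work}
As in \cite{KPS4}, the problem is reduced to showing that eigenvectors of $H_f(0)$ generically do not vanish. There, a prescribed zero is removed by carrying non-vanishing along a path in a graph defined by the reduced resolvent. Each step adds a narrow bump function to $f$, and must preserve both the path and the progress already made. The procedure is then repeated infinitely many times. The derivatives involved come from a Rayleigh--Schr\"odinger expansion with remainder, and the link to gaps comes from the gap filling theorem of \cite{KPS2}.

The point of the present proof is that one never has to remove a \emph{prescribed} zero. It is enough to show that an eigenvector which has zeros has at least one unstable zero. Then every exceptional $f$ lies on the boundary of one of countably many closed sets, and such boundaries are automatically nowhere dense. An unstable zero is found by looking at the neighbors of a single lattice site, and it is removed by adding $tx^j$ to $f$ for a suitable $j$. All the perturbation theory we need, including that for the gap labeling, is contained in the two identities of Lemma \ref{lem_compare}. Paths, bump functions, the iteration, higher order expansions and the gap filling theorem are not used.

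Several ideas are borrowed. The relation between gaps and zeros of eigenvectors, and the use of off-diagonal entries of the reduced resolvent to remove zeros, are due to \cite{KPS4}; Step 1 of Lemma \ref{lem_unstable} takes the place of the connectivity lemma there. Lowering the single value $f(0)$, which preserves monotonicity, is an idea of \cite{KPS2}. The identities of Lemma \ref{lem_compare} are a weak form of the standard reduced resolvent equation \cite{Kato}, which is also the starting point of the expansions in \cite{KPS4}. Combining first variations with a category argument to study eigenfunctions goes back to Albert \cite{Albert} and Uhlenbeck \cite{Uhlenbeck}. Generic non-vanishing on finite graphs is studied in \cite{BL,PPP}, and an almost sure counterpart for the Anderson model is in \cite{Simon}.

The only spectral result we quote is the localization theorem of \cite{KPS3}, which is also the standing assumption of \cite{KPS4}. It gives no information about which off-center entries of an eigenvector vanish. Nothing proved in \cite{KPS4} is used. The other results of that paper, such as smoothness in $\ep$ and the measure of the spectrum, are not reproved here.

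\subsection{Structure of the paper}
Section 2 states the localization theorem and proves the two identities. Section 3 relates gaps to zeros of eigenvectors. Section 4 shows that generically there are no zeros and completes the proof of Theorem \ref{th_main}.

\section{Localization and comparison of eigenvectors}

\subsection{The setting}
All operators below are real, and we work with real vectors. The value at $\bm$ of a vector $\psi(x)$ is written $\psi(x;\bm)$.

\begin{prop}[{\cite[Theorem 1.1 and Corollary 1.2]{KPS3}}]\label{prop_loc}
There is $\ep_0=\ep_0(d,C_\dio,\tau_\dio)>0$ such that the following holds whenever $0<\ep<\ep_0$, $\omega$ satisfies \eqref{eq_dio}, and $f\in\cM$. There are a $1$-periodic function $E\colon\R\to\R$ satisfying \eqref{eq_mon} and a $1$-periodic measurable function $\psi\colon\R\to\ell^2(\Z^d)$ with
\begin{equation}\label{eq_loc}
\|\psi(x)\|=1,\qquad \psi(x;\bze)\ge 9/10,\qquad |\psi(x;\bm)|\le 10^{-|\bm|},
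\end{equation}
such that, for every $x\in\R$, the vectors
$$
\psi_\bn(x;\bm):=\psi(x+\bn\cdot\omega;\bm-\bn),\qquad \bn\in\Z^d,
$$
form an orthonormal basis of eigenvectors of $H_f(x)$, with eigenvalues $E_\bn(x):=E(x+\bn\cdot\omega)$.
\end{prop}

This is the cited result with $\alpha=1$, $\delta=1/2$ and $\ep_0\le1/100$. We have replaced the label $\bn$ by $-\bn$ and chosen the eigenvectors real. From now on $\omega$ and $\ep$ are as in Proposition \ref{prop_loc}. Since $E$ satisfies \eqref{eq_mon}, the Diophantine condition gives
\begin{equation}\label{eq_sep}
|E_\bm(x)-E_\bn(x)|\ge C_\dio|\bm-\bn|^{-\tau_\dio},\qquad \bm\ne\bn.
\end{equation}
In particular, every eigenvector of $H_f(x)$ is a multiple of some $\psi_\bn(x)$.

\subsection{Two identities}
Fix $f\in\cM$, a phase $x$ and a label $\bn$. Write $H=H_f(x)$ and drop $x$ from the notation. For $\bl\in\Z^d$, put
$$
u_\bl:=\sum_{\bm\ne\bn}\frac{\psi_\bm(\bl)}{E_\bm-E_\bn}\,\psi_\bm .
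$$
By \eqref{eq_loc} and \eqref{eq_sep}, the coefficients are at most $C_\dio^{-1}|\bm-\bn|^{\tau_\dio}10^{-|\bm-\bl|}$ in absolute value, so the series converges in $\ell^2$. Directly from the definition, $u_\bl$ is in the domain of $H$ and
\begin{equation}\label{eq_u}
(H-E_\bn)u_\bl=e_\bl-\psi_\bn(\bl)\psi_\bn,\qquad \ip{u_\bl}{\psi_\bn}=0,\qquad u_\bl(\bk)=u_\bk(\bl).
\end{equation}

\begin{lem}\label{lem_compare}
Let $\tilde f\in\cM$ and $\tilde x\in\R$ be such that $W:=H_{\tilde f}(\tilde x)-H$ is bounded. Let $\tilde E_\bn,\tilde\psi_\bn$ be the eigenvalue and eigenvector of $H_{\tilde f}(\tilde x)$ with label $\bn$. Then $\phi:=\tilde\psi_\bn/\ip{\tilde\psi_\bn}{\psi_\bn}$ is well defined, $\|\phi\|\le2$, and
\begin{align}
\tilde E_\bn-E_\bn&=\ip{W\psi_\bn}{\phi},\label{eq_id1}\\
\phi(\bl)-\psi_\bn(\bl)&=(\tilde E_\bn-E_\bn)\ip{u_\bl}{\phi}-\ip{Wu_\bl}{\phi}.\label{eq_id2}
\end{align}
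In particular,
\begin{equation}\label{eq_bounds}
|\tilde E_\bn-E_\bn|\le2\|W\psi_\bn\|\le 2\|W\|,\qquad |\phi(\bl)-\psi_\bn(\bl)|\le6\|W\|\,\|u_\bl\|.
\end{equation}
\end{lem}

\begin{proof}
Both $\psi_\bn$ and $\tilde\psi_\bn$ are unit vectors whose value at $\bn$ is at least $0.9$. Hence their inner product is at least $0.81-0.19>1/2$, and $\|\phi\|\le 2$. We have $\ip{\phi}{\psi_\bn}=1$ and
$$
(H-E_\bn)\phi=(\tilde E_\bn-E_\bn-W)\phi .
$$
Pairing this equation with $\psi_\bn$ gives \eqref{eq_id1}. Pairing it with $u_\bl$ and using \eqref{eq_u} gives \eqref{eq_id2}. The bounds \eqref{eq_bounds} follow by the Cauchy--Schwarz inequality.
\end{proof}

\section{Gap labeling and zeros of eigenfunctions}

Expand $e_\bze$ in the basis $\{\psi_\bn(x)\}$ and substitute $y=x+\bn\cdot\omega$ in the term with label $\bn$. This gives
\begin{equation}\label{eq_ids}
N(\lambda)=\sum_{\bn}\int_0^1\one_{\{E(y)\le\lambda\}}\,\psi(y;-\bn)^2\,dy=\bigl|\{y\in[0,1)\colon E(y)\le\lambda\}\bigr|.
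\end{equation}
Since $E$ is strictly increasing on $[0,1)$, it follows that for $\bn\neq\bze$
\begin{equation}\label{eq_jump}
\text{the gap with label $\bn$ is open}\iff\text{$E$ has a jump at $\{\bn\cdot\omega\}$}.
\end{equation}

\begin{thm}\label{th_gaps}
Let $f\in\cM$.
\begin{enumerate}
\item If $\bn\ne\bze$ and $\psi_\bn(0;\bze)\ne0$, then the gap with label $\bn$ is open.
\item If $f\in\cS$, then $\Sigma=\sigma(H_f(x))$ does not depend on $x$ and has no isolated points. On each bounded gap of $\Sigma$ we have $N=\{\bn\cdot\omega\}$ for some $\bn\ne\bze$ with $\psi_\bn(0;\bze)\ne0$.
\item If $f\in\cS$ and the gaps with all labels are open, then $\Sigma$ is a Cantor set.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $y=\{\bn\cdot\omega\}\in(0,1)$. Define $\tilde f\in\cM$ by lowering the single value $f(0)$ by $t>0$, and let $\tilde E$ be the corresponding function from Proposition \ref{prop_loc}. For $z\notin\Z+\Z^d\cdot\omega$ we have $H_{\tilde f}(z)=H_f(z)$, so $\tilde E(z)=E(z)$ by \eqref{eq_id1}. Such $z$ are dense, hence
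$$
E(y-0)=\tilde E(y-0)\le\tilde E(y).
$$
At phase zero the difference of the two operators is $W=-t\ip{e_\bze}{\cdot}e_\bze$, so \eqref{eq_id1} reads
$$
\tilde E(y)-E(y)=-t\,\psi_\bn(0;\bze)\,\phi(\bze).
$$
By \eqref{eq_bounds}, $\phi(\bze)\to\psi_\bn(0;\bze)\neq 0$ as $t\to0$. For small $t$ the right-hand side is therefore negative, and $E(y-0)<E(y)$.

(2) By \eqref{eq_bounds} with the label $\bze$,
$$
|E(z)-E(y)|^2\le4\sum_{\bm}\bigl|f(\{z+\bm\cdot\omega\})-f(\{y+\bm\cdot\omega\})\bigr|^2\,\psi(y;\bm)^2 .
$$
Every term tends to zero as $z\downarrow y$. The same is true as $z\uparrow y$, unless $y+\bm\cdot\omega\in\Z$ and $\psi(y;\bm)\ne0$. Since $f$ is bounded, dominated convergence applies. Thus $E$ is right continuous and, putting $\bn=-\bm$, it can jump only at points $\{\bn\cdot\omega\}$ with $\psi_\bn(0;\bze)\ne0$.

The spectrum of $H_f(x)$ is the closure of $\{E(x+\bn\cdot\omega)\colon\bn\in\Z^d\}$. By right continuity and density of the orbit, it equals $\overline{E([0,1))}$ for every $x$. This set has no isolated points, because $E$ is right continuous and strictly increasing. If $(a,b)$ is a bounded gap, then $\{E\le a\}$ and $\{E\ge b\}$ split $[0,1)$ into two non-empty intervals, which by right continuity are $[0,y)$ and $[y,1)$. So $E$ jumps at $y\in(0,1)$, and $N=y$ on $(a,b)$ by \eqref{eq_ids}. The claim follows from the description of the jumps.

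(3) The set $\Sigma$ is compact and perfect. If it contained an interval, it would contain $[E(y),E(z)]$ for some $0\le y<z<1$. But $E$ jumps at any point $\{\bn\cdot\omega\}\in(y,z)$, so $[E(y),E(z)]$ contains an open interval free of values of $E$. This contradicts $\Sigma=\overline{E([0,1))}$.
\end{proof}

\section{Generic Cantor spectra}

In this section the phase is zero, and $\psi_\bn^f$ denotes the eigenvector of $H_f(0)$ with label $\bn$. Let $X$ be a real Fr\'echet space that is continuously embedded in $C[0,1]$ and contains the polynomials. Examples are $C^r[0,1]$ with $0\le r\le\infty$, and the space of entire functions that are real on $\R$.

\begin{thm}\label{th_zeros}
Let $f\in\cM$ and $K:=\{g\in X\colon f+g\in\cM\}$. The set of $g\in K$ for which no eigenvector of $H_{f+g}(0)$ has a zero is a dense $G_\delta$ subset of $K$. In particular, it contains elements arbitrarily close to $0$ in $X$.
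\end{thm}

The proof rests on the following lemma. Note that $f+tx^j\in\cM$ for all $f\in\cM$, $t\ge0$ and $j\ge0$.

\begin{lem}\label{lem_unstable}
Let $f\in\cM$, and suppose that $Z:=\{\bl\colon\psi^f_\bn(\bl)=0\}$ is not empty. Then there are $\bl\in Z$ and an integer $j\ge0$ such that
$$
\psi_\bn^{f+tx^j}(\bl)\ne0\quad\text{for all sufficiently small }t>0.
$$
\end{lem}

\begin{proof}
Write $H=H_f(0)$ and $\psi_\bn=\psi_\bn^f$. By \eqref{eq_u},
\begin{equation}\label{eq_green}
(H-E_\bn)u_\bl=e_\bl\qquad\text{for all }\bl\in Z.
\end{equation}

\emph{Step 1: for some $\bl\in Z$, the vector $u_\bl$ is not supported in $Z$.} Suppose that all of them are. Since $Z$ is neither empty nor all of $\Z^d$, some site $\bk\notin Z$ has a non-empty set $L$ of neighbors in $Z$. The vector $v:=\sum_{\bl\in L}u_\bl$ is supported in $Z$. For $\bm\in Z$, the symmetry in \eqref{eq_u} and the fact that $u_\bm$ is supported in $Z$ give
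$$
\ep\, v(\bm)=\ep\sum_{\bl\in L}u_\bm(\bl)=\bigl((H-E_\bn)u_\bm\bigr)(\bk)=e_\bm(\bk)=0 .
$$
So $v=0$. But $(H-E_\bn)v=\sum_{\bl\in L}e_\bl\ne0$ by \eqref{eq_green}, a contradiction.

\emph{Step 2: the choice of $j$.} Fix $\bl$ as in Step 1. Then the product $u_\bl\psi_\bn\in\ell^1(\Z^d)$ is not identically zero. The points $\{\bk\cdot\omega\}$ are distinct, so
$$
\mu:=\sum_{\bk}u_\bl(\bk)\psi_\bn(\bk)\,\delta_{\{\bk\cdot\omega\}}
$$
is a non-zero finite signed measure on $[0,1]$. By the Weierstrass theorem, $\int x^j\,d\mu\ne0$ for some $j\ge0$. In other words, $\ip{Gu_\bl}{\psi_\bn}\ne0$, where $G$ is multiplication by $\{\bk\cdot\omega\}^j$.

\emph{Step 3: the zero at $\bl$ disappears.} Apply Lemma \ref{lem_compare} to $\tilde f=f+tx^j$, so that $W=tG$ and $\|W\|\le t$. Write $\phi_t$ for $\phi$ and $\lambda_t$ for $\tilde E_\bn-E_\bn$. By \eqref{eq_bounds}, $|\lambda_t|\le2t$, and $\phi_t\to\psi_\bn$ pointwise as $t\downarrow0$. Since $\|\phi_t\|\le2$, the convergence is also weak in $\ell^2$. Divide \eqref{eq_id2} by $t$ and use $\psi_\bn(\bl)=0$ and $\ip{u_\bl}{\psi_\bn}=0$:
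$$
\frac{\phi_t(\bl)}{t}=\frac{\lambda_t}{t}\ip{u_\bl}{\phi_t}-\ip{Gu_\bl}{\phi_t}\longrightarrow-\ip{Gu_\bl}{\psi_\bn}\ne0.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_zeros}]
The set $K$ is closed in $X$, hence completely metrizable. By the second bound in \eqref{eq_bounds}, a non-zero entry of $\psi_\bn^{f+g}$ stays non-zero under uniformly small changes of $g$. So the sets
$$
F_{\bn,\bl}:=\{g\in K\colon\psi_\bn^{f+g}(\bl)=0\}
$$
are closed, and their boundaries $\partial F_{\bn,\bl}$ in $K$ are closed and nowhere dense. Lemma \ref{lem_unstable}, applied to $f+g$, shows that every $g$ belonging to one of the sets $F_{\bn,\bl}$ belongs to one of these boundaries. Hence
$$
\bigcup_{\bn,\bl}F_{\bn,\bl}=\bigcup_{\bn,\bl}\partial F_{\bn,\bl},
$$
and the complement of this set is a dense $G_\delta$ by the Baire category theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
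By \eqref{eq_bounds}, changing $f$ by at most $\eta$ in the uniform norm changes $E$ by at most $2\eta$. In view of \eqref{eq_jump}, the gap with a given label is therefore open on an open set of $f$, and the set on which all gaps are open is a $G_\delta$. It is dense in both $\cS$ and $\cM$ by Theorem \ref{th_zeros} with $X=C^r[0,1]$ and Theorem \ref{th_gaps}(1). The remaining claims are parts (2) and (3) of Theorem \ref{th_gaps}.
\end{proof}

We end with two remarks, neither of which is needed above.

\begin{rem}
Let $\ep<\ep_0/2$. By rescaling the operator, all the results hold in each of the classes $\alpha\cM$ with $\alpha\ge1/2$. They also hold in the union of these classes over $\alpha>1/2$, considered in \cite[Remark 5.3]{KPS4}: the $G_\delta$ property is inherited from $\frac12\cM$, and density holds in each $\alpha\cM$.

For such $\ep$, one can also require the perturbation to be smooth on the circle. In Theorem \ref{th_zeros}, take $K=\{g\in C^r(\T)\colon\|g'\|_\infty<1/2\}$ with $r\ge1$, so that $f+g\in\frac12\cM$. In Lemma \ref{lem_unstable}, replace $x^j$ by $\cos2\pi jx$ or $\sin2\pi jx$, using that $\mu$ has a non-zero Fourier coefficient.
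\end{rem}

\begin{rem}
The directions in Lemma \ref{lem_unstable} come from a fixed countable list, and this yields an almost sure version. Fix $f\in\cM$, and let $g=\sum_{j\ge0}t_jx^j$, where the $t_j$ are independent and uniformly distributed in $[0,1/j!]$. Then, with probability one, no eigenvector of $H_{f+g}(0)$ has a zero.

Indeed, take $X=C[0,1]$ and let $B_{\bn,\bl,j}$ be the event that $g\in F_{\bn,\bl}$ while $g+tx^j\notin F_{\bn,\bl}$ for all small $t>0$. It is Borel because $F_{\bn,\bl}$ is closed. When the other coefficients are fixed, the values of $t_j$ for which this event occurs are isolated from the right, so there are at most countably many. By Fubini's theorem the event has probability zero. By Lemma \ref{lem_unstable}, these countably many events cover the exceptional set.
\end{rem}

\end{document}
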